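\documentclass[11pt,openany]{book}
\usepackage[a4paper,width=145mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Inj}{\mathbf{Inj}}
\newcommand{\PInj}{\mathbf{PInj}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\Ang}{\mathsf{Ang}}
\newcommand{\Dem}{\mathsf{Dem}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}

\title{Which Effects Can Be Made Local?\\
An Eckmann--Hilton Theorem for\\ Graded and Indexed Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle

\chapter*{Abstract}
If a monad $T$ describes a computational effect, its tensor power
$T^{\otimes n}$ describes $n$ independent instances of that effect.
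These powers form an indexed monad and a graded monad, and Power's
derivation of local state from global state starts from them. The
construction makes sense for every finitary monad on $\Set$, but it may
collapse.

We determine exactly when it does not. All tensor powers of $T$ are
consistent if and only if $T$ has a nontrivial implementation as
\emph{state} over one of three kinds of monad: linear combinations over
a field, angelic nondeterminism, or demonic nondeterminism. It follows
that an effect with arbitrarily many independent instances always has a
nontrivial model in which instances can be allocated dynamically.
Algebraically, this is an Eckmann--Hilton theorem for arbitrary
equational theories, with no hypothesis of units, idempotence or
finiteness.

\mainmatter

\chapter{Introduction}

\section{Background and related work}
The question studied here comes from the semantics of local effects. Its
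answer belongs to the algebra of commuting operations.

\subsection{Local effects and indexed monads}
Plotkin and Power~\cite{PP} presented the monads for global and local
state by operations and equations. Power~\cite{Pow06,Pow11} then sought
a uniform way to turn a global effect $T$ into a local one. His
construction has two steps. The first forms the theories $T^{\otimes n}$,
using the tensor product that combines independent effects~\cite{HPP}.
The second supplies allocation, using the final comodel of $T$.
Maillard and Melli\`es~\cite{MM} gave a fibrational account of local
state along these lines, and Staton~\cite{Sta13} developed an equational
logic for instances of effects.

Fujii's thesis~\cite{Fuj} and the paper~\cite{FKM} provide the formal
theory of the resulting structures. The family $T^{\otimes n}$ is an
indexed monad, it induces a graded monad, and both have Eilenberg--Moore
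objects. For global state, these are the two leading examples
of~\cite{Fuj}.

The formal theory applies to every $T$, but it does not say whether the
outcome has any content. Two commuting lattice structures, for example,
can exist only on a set with at most one element. Moreover, many effects
have no nonempty comodel in $\Set$ from which to obtain allocation.
We therefore ask which effects have arbitrarily many independent
instances, and which of those support allocation.
Theorem~\ref{thm-main} answers both questions, and the two answers
coincide.

\subsection{Commuting operations}
Eckmann and Hilton~\cite{EH} showed that two commuting unital binary
operations agree and form a commutative monoid. Consequently, tensoring
two theories with such operations gives a theory of modules over a
semiring; see Freyd~\cite{Fre}. This argument needs a unit from the
start.

The closest results we know without units are in universal algebra.
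Kearnes~\cite{Kea} classified the minimal varieties of idempotent
algebras whose operations all commute: they are sets, semilattices and
affine spaces. Kearnes, Kiss and Szendrei~\cite{KKS} proved that a
minimal abelian variety is affine or strongly abelian.

We impose no such structure on $T$. Its operations need not commute with
one another or satisfy any particular identity. We assume only that
there are nontrivial sets carrying arbitrarily many commuting
$T$-structures. From this we construct a nontrivial $T$-algebra in
vector spaces or in semilattices.

\section{Chapter overview}
Chapter~\ref{chap-inst} states the theorem and proves all its
implications but one. Chapter~\ref{chap-red} shows that a zero can be
adjoined consistently, and gives a criterion for the existence of
semilattice models. Chapter~\ref{chap-main} proves the remaining
implication. Chapter~\ref{chap-concl} discusses the limits of the result.

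\section{Notation}
A \emph{theory} is a finitary monad on $\Set$. We regard $T(k)$ both as
the free algebra on $k$ generators and as the set of $k$-ary operations
modulo provable equality. Unary operations are composed by
juxtaposition, and $\hat t(x)$ abbreviates $t(x,\dots,x)$.
A \emph{polynomial} of an algebra is an operation with some arguments
fixed.

An algebra is \emph{nontrivial} if it has at least two elements.
A theory is \emph{consistent} if it has a nontrivial algebra, that is,
if it does not prove $x=y$. A consistent theory is \emph{Hilbert--Post
complete} if every equation valid in some nontrivial algebra is
provable. By Zorn's lemma, every consistent theory has such a quotient.

A \emph{zero} of an algebra is an element $0$ such that $\{0\}$ is a
subalgebra. A \emph{pointed} algebra is one with a chosen zero.

Operations $s$ and $t$ \emph{commute} if
$s(t(x_{ij})_j)_i=t(s(x_{ij})_i)_j$. An algebra for $T\otimes T'$ is a
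set with a $T$-structure and a $T'$-structure such that every operation
of the one commutes with every operation of the other.

\chapter{Instances of an effect}\label{chap-inst}
We fix a theory $T$ and introduce the conditions on it that will turn
out to be equivalent.

\section{The indexed and graded monads of instances}
Let $\Inj$ be the category of the sets $n=\{0,\dots,n-1\}$ and
injections, and $\PInj$ that of the same sets and partial injections.
A $T^{\otimes n}$-algebra has $n$ commuting $T$-structures, which we call
\emph{instances}. Renaming instances along $u\colon m\to n$ in $\Inj$
gives a monad morphism $T^{\otimes u}\colon T^{\otimes m}\to T^{\otimes n}$.
This defines an $\Inj$-indexed monad on $\Set$.

The induced graded monad~\cite[Section~2.2.2]{Fuj} has multiplication
\[
\mu_{l,m}\colon T^{\otimes l}\circ T^{\otimes m}\longrightarrow T^{\otimes(l+m)},
\]
which puts the outer term on the first $l$ instances and the inner terms
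on the last $m$.

\begin{defn}
A \textbf{local $T$-algebra} is a functor $A\colon\PInj\to\Set$ with a
$T^{\otimes n}$-structure on each $A(n)$, subject to the following
condition. Whenever $u\colon m\rightharpoonup n$ is defined at $i$, the
map $A(u)$ is a homomorphism from instance $i$ to instance $u(i)$.
\end{defn}

The restriction of $A$ to $\Inj$ is a section of the Eilenberg--Moore
fibration of the indexed monad, as in~\cite[Section~5.2]{Fuj}. The extra
maps $A(n+1)\to A(n)$ allocate an instance. The axioms say that unused
instances may be dropped, that allocations may be exchanged, and that
allocation commutes with operations on existing instances.

\begin{defn}
A \textbf{masking} on a set $C$ is a family
$h_m\colon T^{\otimes m}C\to C$ with
\[
h_0=\id,\qquad h_n\circ T^{\otimes u}=h_m,\qquad
h_{l+m}\circ\mu_{l,m}=h_l\circ T^{\otimes l}h_m
\]
for all $l,m$ and all $u\colon m\to n$ in $\Inj$.
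\end{defn}

Thus a masking is a graded algebra~\cite{FKM,Fuj} whose underlying
functor is constant. It runs a computation on private instances and
hides them.

\section{Three kinds of state}

\begin{defn}
The \textbf{base theories} are the following commutative theories.
\begin{itemize}
\item $\Vect_k$, the theory of vector spaces over a prime field $k$.
\item $\Ang$, the theory of a semilattice with a \emph{neutral} constant
$0$. This is angelic nondeterminism, in which a failing branch is
ignored.
\item $\Dem$, the theory of a semilattice with an \emph{absorbing}
constant $0$. This is demonic nondeterminism, in which one failing
branch makes the whole computation fail.
\end{itemize}
We write $I$ for the free algebra on one generator. It is $k$,
$(\{0,1\},\vee,0)$ and $(\{0,1\},\wedge,0)$ respectively.
\end{defn}

In each case, ordinary multiplication on $I$ is a homomorphism in each
variable. Also, every nonzero element $\sigma$ of an algebra is sent to
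$1$ by some homomorphism to $I$. For $\Ang$, send all nonzero elements to
$1$. For $\Dem$, send to $1$ the elements $\xi$ with
$\xi\wedge\sigma=\sigma$.

\begin{defn}
An \textbf{implementation} of $T$ over a base theory $B$ is a nontrivial
$B$-algebra $S$ together with a monad morphism from $T$ to the
\textbf{state monad}
\[
X\longmapsto \Hom_B(S,\,X\cdot S),
\]
where $X\cdot S$ is the copower. Equivalently, it is a nontrivial comodel
of $T$ in $B$-algebras. We write $t_S\colon S\to k\cdot S$ for the image
of $t\in T(k)$.
\end{defn}

If $S$ is free on a set $Q$, the state monad is the familiar
$X\mapsto(Q\Rightarrow B(Q\times X))$. So every nonempty comodel in
$\Set$ gives an implementation. Finite probability distributions have
an implementation over $\Vect_{\mathbb Q}$ with $S=\mathbb R$.

\section{Statement of the theorem}

\begin{thm}\label{thm-main}
For a finitary monad $T$ on $\Set$, the following are equivalent.
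\begin{enumerate}
\item[(a)] $T^{\otimes n}$ is consistent for every $n$.
\item[(b)] $T\otimes B$ is consistent for some base theory $B$.
\item[(c)] $T$ has an implementation over some base theory.
\item[(d)] There is a local $T$-algebra $A$ such that $A(0)$ has at least
two elements.
\item[(e)] There is a masking on a set with at least two elements.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-hp}
A Hilbert--Post complete theory has consistent tensor powers if and only
if it is a submonad of the state monad of a nontrivial algebra for a base
theory.
\end{cor}
\begin{proof}
The two coprojections $S\to2\cdot S$ are separated by $[\id,0]$. Hence
the image of $T$ under an implementation is a consistent quotient of $T$,
and so is $T$ itself.
\end{proof}

No base theory can be left out of the theorem. Each satisfies (a), being
commutative and consistent, while the tensor product of two different
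ones is inconsistent. Indeed, their constants are identified. Two unital
operations then coincide by the Eckmann--Hilton argument, which rules out
two different characteristics and also rules out an idempotent group.
A meet with absorbing $0$ that commutes with a unital $+$ gives
$x=(x+0)\wedge(0+x)=(x\wedge0)+(0\wedge x)=0$.

\section{From state to allocation}

\begin{prop}\label{prop-easy}
In Theorem~\ref{thm-main},
$(b)\Rightarrow(c)\Rightarrow(d)\Rightarrow(e)\Rightarrow(a)$.
\end{prop}
\begin{proof}
$(b)\Rightarrow(c)$. We first check that $(-)^*=\Hom_B(-,I)$ sends finite
products to coproducts. For $\Vect_k$ and $\Ang$, these are biproducts and
the functor is additive.

For $\Dem$, the dual of the terminal algebra is initial. The nonzero
elements of $M^*$ correspond to the nonempty proper filters of $M$.
A nonzero element of $M^*+N^*$ is uniquely a nonzero element of $M^*$, a
nonzero element of $N^*$, or a formal meet of one of each. The nonempty
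proper filters of $M\times N$ are the products of two nonempty filters,
at least one of them proper. The canonical map
$M^*+N^*\to(M\times N)^*$ matches these descriptions.

Hence, if $M$ is a nontrivial $(T\otimes B)$-algebra, $M^*$ is a
nontrivial comodel.

$(c)\Rightarrow(d)$. Choose $\sigma\in S$ and $\delta\colon S\to I$ with
$\delta(\sigma)=1$. Let $A(n)$ consist of the maps $S^n\to I$ that are
homomorphisms in each variable. Currying variable $i$ identifies $A(n)$
with $\Hom_B(S,A(n-1))$, and the comodel makes this a $T$-algebra.

Explicitly, if $t_S(s)=\beta(\iota_{a_r}s_r)_r$ for an operation $\beta$
of $B$ and coprojections $\iota_{a_r}$, then instance $i$ acts by
\[
t(f_1,\dots,f_k)(\dots,s,\dots)=\beta\big(f_{a_r}(\dots,s_r,\dots)\big)_r.
\]
Different instances commute because $B$ is commutative. For
$u\colon m\rightharpoonup n$, put
\[
(A(u)f)(s_j)_{j\in n}=f(s'_i)_{i\in m}\cdot\prod_{j\notin\operatorname{im}u}\delta(s_j),
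\]
where $s'_i=s_{u(i)}$ if $u(i)$ is defined, and $s'_i=\sigma$ otherwise.
This is functorial because $\delta(\sigma)=1$. It preserves the required
instances because multiplication by a scalar is a $B$-homomorphism.
Finally, $A(0)=I$.

$(d)\Rightarrow(e)$. Let $h_m$ be the composite
\[
T^{\otimes m}A(0)\to T^{\otimes m}A(m)\to A(m)\to A(0).
\]
The first two axioms follow because $0$ is a zero object of $\PInj$.
For the third, factor $l+m\rightharpoonup0$ through the partial identity
$l+m\rightharpoonup l$. This map preserves the first $l$ instances, and
its composite with the inclusion of the last $m$ factors through $0$.

$(e)\Rightarrow(a)$. The axioms, applied to $0\to m$, make $h_m$ a
retraction of the unit $C\to T^{\otimes m}C$.
\end{proof}

\section*{Notes}
Local algebras abstract the block operation of~\cite{PP,Pow06}, leaving
out initial values. The word \emph{masking} is borrowed from Lucassen and
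Gifford~\cite{LG}. Comodels were proposed as models of state by Power
and Shkaravska~\cite{PS}. The monads $\Hom(S,X\cdot S)$ are the linear-use
state monads of M{\o}gelberg and Staton~\cite{MS}. Hilbert--Post
completeness is a standard test for theories of effects; see~\cite{Sta10}.

\chapter{Zeros and rectangles}\label{chap-red}
It remains to prove $(a)\Rightarrow(b)$. Every model as in (b) has a zero,
so our first task is to produce one. We then reduce the construction of
a semilattice model to that of a subset with a closure property.

\section{Adjoining a zero}
Call a theory \textbf{zero-free} if it has no nontrivial pointed algebra.
In the free algebra on $x,z$ of such a theory, collapsing the subalgebra
generated by $z$ identifies $x$ with $z$. The usual description of a
generated congruence then gives a \textbf{chain}: binary operations
$t_0,\dots,t_n$, ternary operations $p_i$ and unary operations $c_i,d_i$
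with
\begin{equation}\label{eq-chain}
\begin{gathered}
t_0(x,z)=x,\qquad t_n(x,z)=z,\\
t_i(x,z)=p_i(x,z,c_iz),\qquad t_{i+1}(x,z)=p_i(x,z,d_iz)\qquad(i<n).
\end{gathered}
\end{equation}

\begin{lem}\label{lem-rigid}
Let $L$ be zero-free and Hilbert--Post complete. Let $X,W,Y$ be
$L$-algebras with $Y$ nontrivial, and let $C\subseteq W$ be a nonempty
subalgebra. Let $\pi\colon X\to Y$ and $G\colon X\times W\to Y$ be
homomorphisms, with $\pi$ surjective and $G(x,\gamma)=\pi x$ for all
$x\in X$ and $\gamma\in C$. Then some congruence on $Y$ other than
$Y\times Y$ contains all the pairs $(G(x,\omega),\pi x)$.
\end{lem}
\begin{proof}
Take a chain for $L$, fix $\gamma\in C$, and put
$\tau_i\omega=t_i(\omega,\gamma)$. For $i<n$ we have
\begin{align}
G(t_i(x,x'),\tau_i\omega)&=t_i(G(x,\omega),\pi x'),\label{eq-one}\\
G(t_i(x,x'),\tau_{i+1}\omega)&=t_i(G(x,\omega),\pi x').\label{eq-two}
\end{align}
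The first holds because $G$ preserves $t_i$. For the second, the left side
is
\[
G\big(p_i(x,x',c_ix'),\,p_i(\omega,\gamma,d_i\gamma)\big)
=p_i(G(x,\omega),\pi x',c_i\pi x'),
\]
since $\gamma$ and $d_i\gamma$ lie in $C$.

Define $E_0(x)=x$ and, for $i\le n$,
\[
E_{i+1}(x;z_0,\dots,z_i)=E_i(t_i(x,z_i);z_0,\dots,z_{i-1}).
\]
We claim that, for $i\le n$ and all $x$, $\omega$ and $\vec y\in Y^i$,
\begin{equation}\label{eq-claim}
E_i(G(x,\tau_i\omega);\vec y)=E_i(G(x,\omega);\vec y).
\end{equation}
This is clear for $i=0$. Given it for $i<n$, substitute $t_i(x,x')$ for
$x$ and $\tau_{i+1}\omega$ for $\omega$. Rewriting the left side by
\eqref{eq-one} and the right side by \eqref{eq-two} gives
\[
E_{i+1}(G(x,\tau_{i+1}\omega);\vec y,\pi x')
=E_{i+1}(G(x,\omega);\vec y,\pi x').
\]
As $\pi$ is surjective, the claim follows.

In the theory $L$, the operation $E_0$ depends on its first variable and
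$E_{n+1}$ does not. Choose $i\le n$ such that $E_i$ does and $E_{i+1}$
does not. Then
\[
E_i(\tau_i\omega;\gamma,\dots,\gamma)=E_{i+1}(\gamma;\gamma,\dots,\gamma)\in C.
\]
By \eqref{eq-claim}, for every $\vec x\in X^i$,
\begin{equation}\label{eq-final}
\begin{split}
E_i(G(x,\omega);\pi\vec x)
&=G\big(E_i(x;\vec x),\,E_i(\tau_i\omega;\gamma,\dots,\gamma)\big)\\
&=E_i(\pi x;\pi\vec x).
\end{split}
\end{equation}

Declare $y\equiv y'$ if $E_i(p(y);\vec y)=E_i(p(y');\vec y)$ for all unary
polynomials $p$ and all $\vec y$. This is a congruence. It is not
$Y\times Y$, because by Hilbert--Post completeness $E_i$ depends on its
first variable in $Y$. The pairs $(G(x,\omega),\pi x)$ form a subalgebra
of $Y^2$ containing the diagonal, so they are closed under unary
polynomials. By \eqref{eq-final}, they lie in $\equiv$.
\end{proof}

Let $U$ be the tensor product of countably many instances of $T$,
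numbered $0,1,2,\dots$.

\begin{prop}\label{prop-zero}
If every $T^{\otimes n}$ is consistent, then $U$ has a nontrivial pointed
algebra.
\end{prop}
\begin{proof}
Derivations are finite, so $U$ is consistent. Let $L$ be a Hilbert--Post
complete quotient of $U$. Then $L\otimes U$ is consistent as well.
Indeed, a derivation of $x=y$ would mention only finitely many instances
of the first factor. In a nontrivial $L$-algebra we can interpret those
as themselves, and the instances of the second factor as the unused ones.
This validates every axiom used in the derivation.

Let $A$ be a nontrivial $(L\otimes U)$-algebra, and suppose that $U$ is
zero-free. Then so is $L$. Take a chain \eqref{eq-chain} for $U$, acting
on $A$ through the second factor. We construct surjective
$L$-homomorphisms $\pi_j\colon A\to Y_j$, with $Y_j$ nontrivial, such that
\[
\pi_jt_j(x,z)=\pi_jx\qquad\text{for all }x,z\in A.
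\]
Start with $\pi_0=\id$. Given $\pi_j$ with $j<n$, apply
Lemma~\ref{lem-rigid} to
\[
X=A,\quad W=A^2,\quad C=\{(z,c_jz)\mid z\in A\},\quad
G(x,(z,w))=\pi_jp_j(x,z,w).
\]
Its hypotheses hold because $p_j$ and $c_j$ are $L$-homomorphisms. Let
$\pi_{j+1}$ be $\pi_j$ followed by the quotient that the lemma provides.
Taking $w=d_jz$ gives the required equation.

At the end $\pi_nz=\pi_nx$ for all $x,z$, contradicting the
nontriviality of $Y_n$.
\end{proof}

\section{Rectangular subsets}

\begin{defn}
A subset $\Gamma$ of a $T$-algebra is \textbf{rectangular} if, for every
operation $t$ and all tuples $\vec a,\vec b,\vec c,\vec d$ of suitable
lengths,
\[
t(\vec a,\vec c)\in\Gamma\ \text{ and }\ t(\vec b,\vec d)\in\Gamma
\quad\Longrightarrow\quad t(\vec a,\vec d)\in\Gamma.
\]
\end{defn}

Exchanging one coordinate at a time shows that the inverse image of a
rectangular set under a $k$-ary polynomial, $k\ge1$, is a product of $k$
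subsets.

\begin{prop}\label{prop-rect}
If a pointed $T$-algebra $A$ has a nonempty proper rectangular subset
$\Gamma$, then $T\otimes\Ang$ or $T\otimes\Dem$ is consistent.
\end{prop}
\begin{proof}
On the nonempty finite subsets of $A$, put
$t(X_1,\dots,X_k)=\{t(\vec a)\mid a_i\in X_i\}$. Write $X\sim X'$ if
$p(X)\subseteq\Gamma\Leftrightarrow p(X')\subseteq\Gamma$ for every unary
polynomial $p$. Both union and the operations $t$ respect $\sim$, and
projections act as projections. Moreover,
\begin{align*}
(t\circ(s_1,\dots,s_k))(\vec X)&\sim t(s_1(\vec X),\dots,s_k(\vec X)),\\
t(\vec X)\cup t(\vec X')&\sim t(X_1\cup X_1',\dots,X_k\cup X_k').
\end{align*}
In each line the left side is contained in the right. If $p$ maps the
left side into $\Gamma$, it does the same to the right side, because
$(p\circ t)^{-1}\Gamma$ is a product.

The quotient by $\sim$ is therefore a $T$-algebra in semilattices. It is
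nontrivial, since $\{a\}\not\sim\{b\}$ for $a\in\Gamma$ and
$b\notin\Gamma$. The class $\zeta$ of $\{0\}$ is a zero. If $\zeta$ is
absorbing, we have a model of $T\otimes\Dem$. Otherwise
$\{\xi\mid\xi\cup\zeta=\xi\}$ is a nontrivial subalgebra in which $\zeta$
is neutral, and we have a model of $T\otimes\Ang$.
\end{proof}

\section*{Notes}
Varieties whose nontrivial members have no one-element subalgebra were
studied by Koll\'ar~\cite{Kol}. The link between rectangularity and
compatible semilattice operations is due to Kearnes and
Kiss~\cite[Chapter~5]{KK}. Proposition~\ref{prop-rect} adapts their idea
to a single subset of a pointed algebra.

\chapter{The main construction}\label{chap-main}
Throughout this chapter, every $T^{\otimes n}$ is assumed consistent.
Unless Proposition~\ref{prop-rect} applies at once, we find an operation
resembling either a subtraction or a meet, up to a unary factor $\alpha$.
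Infinitely many instances allow us to divide by this factor. The first
case then yields an abelian group. The second yields a partial order,
from which we extract a rectangular subset.

\section{Fractions}

\subsection{A theory with cancellation}
Adjoin to $U$ a constant $0$ required to be a zero. The result is
consistent by Proposition~\ref{prop-zero}, and the permutations of the
instances act on it. By Zorn's lemma, there is a maximal consistent
congruence among those invariant under this action. Let $R$ be the
quotient theory.

A \textbf{support} of an operation of $R$ is a finite set of instances
whose operations, together with $0$, suffice to write it. Operations with
disjoint supports commute. A \textbf{copy} of an operation is its image
under a permutation, and carries the image of a chosen support.

\begin{lem}\label{lem-cancel}
Let $\alpha\in R(1)$ be nonzero, and let $f,g\in R(k)$ have supports
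disjoint from a support of $\alpha$. If $\alpha f=\alpha g$, then $f=g$.
In particular, a composite of nonzero unary operations with pairwise
disjoint supports is nonzero.
\end{lem}
\begin{proof}
For arbitrary $f,g$, write $f\approx g$ if there is a finite set of
instances such that $\alpha'f=\alpha'g$ for every copy $\alpha'$ of
$\alpha$ whose support avoids that set. This equivalence relation is
invariant under permutations and closed under substitution. It is
preserved by every operation, because copies avoiding a support of that
operation commute with it. It does not relate $x$ and $y$, since
$\alpha x=\alpha y$ would give $\alpha x=\alpha0=0$. By maximality,
$\approx$ is equality.

Under the hypothesis of the lemma, apply to $\alpha f=\alpha g$ the
permutations fixing the supports of $f$ and $g$ pointwise. This shows
$f\approx g$.
\end{proof}

\begin{lem}\label{lem-cases}
Either (b) holds, or $R$ has a binary operation with support $\{0\}$ of
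one of the following kinds:
\begin{enumerate}
\item[(S)] an operation $s$ with $s(x,x)=0$ and $s(x,0)\ne0$;
\item[(M)] an operation $m$ with $m(x,0)=0=m(0,x)$ and $m(x,x)\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
The unary operations with support $\{0\}$ form a nontrivial pointed
$T$-algebra. If its zero forms a rectangular subset, apply
Proposition~\ref{prop-rect}. Otherwise
$t(\vec a,\vec c)=0=t(\vec b,\vec d)$ and $t(\vec a,\vec d)\ne0$ for some
$t,\vec a,\vec b,\vec c,\vec d$.

If $t(\vec a,\vec0)\neq0$, take $s(x,y)=t(\vec ax,\vec cy)$. If
$t(\vec0,\vec d)\ne0$, take $s(x,y)=t(\vec by,\vec dx)$. If both vanish,
take $m(x,y)=t(\vec ax,\vec dy)$.
\end{proof}

\subsection{The algebra of fractions}
Put $\alpha x=s(x,0)$ in case (S), and $\alpha x=m(x,x)$ in case (M).
A subscript $j$ on $s$, $m$ or $\alpha$ denotes the copy on instance $j$.
We reserve the odd instances for denominators.

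\begin{defn}
For a finite set $J$ of odd instances, let $M_J\subseteq R(1)$ consist of
the operations having a support whose odd members lie in $J$. For odd
$j\notin J$, map $M_J$ to $M_{J\cup\{j\}}$ by $f\mapsto\alpha_jf$. These
maps form a directed system. Its colimit is the set $M$ of
\textbf{fractions}, and we write $f/J$ for the image of $f\in M_J$.
\end{defn}

The transition maps are injective by Lemma~\ref{lem-cancel}. Operations
with even support act on $M$ by
\[
t(f_1/J,\dots,f_k/J)=t(f_1,\dots,f_k)/J.
\]
We regard $M$ as a pointed $T$-algebra through instance $0$. It is
nontrivial, since $\xi_0=x/\emptyset$ is nonzero. Permutations of the even
instances act on $M$ and fix $\xi_0$.

\section{The case of a subtraction}

\begin{prop}\label{prop-sub}
In case (S), $T\otimes\Vect_k$ is consistent for some prime field $k$.
\end{prop}
\begin{proof}
For $i\ne j$, commutation gives
\[
\alpha_is_j(x,y)=s_i(s_j(x,y),s_j(y,y))
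=s_j(s_i(x,y),s_i(y,y))=\alpha_js_i(x,y).
\]
Hence the formula
\[
f/J-g/J=s_j(f,g)/(J\cup\{j\}),\qquad j\notin J\text{ odd},
\]
does not depend on $j$, and defines an operation on $M$. This operation
commutes with $T$, and satisfies $\xi-\xi=0$ and $\xi-0=\xi$. It also
commutes with itself, because $s_i$ and $s_j$ commute for $i\ne j$.

It follows that
$0-(0-\xi)=(\xi-\xi)-(0-\xi)=(\xi-0)-(\xi-\xi)=\xi$. So
$\xi+\eta=\xi-(0-\eta)$ has unit $0$ and commutes with itself. By the
Eckmann--Hilton argument it is commutative and associative, and $0-\xi$
is an inverse of $\xi$. Thus $M$ is a nonzero abelian group on which $T$
acts by additive maps.

These maps define a morphism from $T$ to the theory of modules over the
nonzero ring $\Lambda=\mathrm{End}(M,+)$. Take $k=\mathbb Q$ if $\Lambda$
has characteristic zero. Otherwise take $k=\mathbb F_p$ for a prime $p$
dividing the characteristic; such a $p$ is not invertible in $\Lambda$.
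In both cases $\Lambda\otimes_{\mathbb Z}k$ is a nontrivial
$(T\otimes\Vect_k)$-algebra.
\end{proof}

\section{The case of a meet}
We now assume case (M). Here $m$ has no unit, and it need not induce an
operation on all of $M$. It does induce one on bounded pairs, for the
order we define next.

\subsection{The order}
For $f,g\in R(1)$, write $f\le g$ if
\[
m_j(f,g)=\alpha_jf=m_j(g,f)
\]
for all but finitely many $j$. By symmetry, this is equivalent to the
same condition for any one $j$ outside given supports of $f$ and $g$.

\begin{lem}\label{lem-order}
This is a partial order on $R(1)$ with least element $0$. It is preserved
by all operations of $R$ and by substitution. The transition maps between
the sets $M_J$ are order embeddings.
\end{lem}
\begin{proof}
Reflexivity and $0\le f$ follow from (M) and the definition of $\alpha$.
Antisymmetry follows from Lemma~\ref{lem-cancel}. Let $f\le g\le h$, and
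let $m,m'$ be copies on two different unused instances. Then
\begin{align*}
\alpha'm(f,h)&=m(m'(f,g),m'(h,h))=m'(m(f,h),m(g,h))\\
&=m'(m(f,h),m(g,g))=m(m'(f,g),m'(h,g))\\
&=m(\alpha'f,\alpha'g)=\alpha'\alpha f.
\end{align*}
Cancelling gives $m(f,h)=\alpha f$. The same calculation with the
arguments of $m$ reversed gives $m(h,f)=\alpha f$.

Operations preserve the order because they commute with almost all $m_j$.
Substitution preserves the defining equations. The last assertion follows
by cancellation.
\end{proof}

Thus $M$ is a poset with least element $0$. A map $M^k\to M$ is
\textbf{stable} if it is monotone and preserves meets of pairs that have
an upper bound.

\begin{lem}\label{lem-meet}
If $f,g\le h$ in $M_J$, then $f/J$ and $g/J$ have the meet
$m_j(f,g)/(J\cup\{j\})$ in $M$, for any odd $j\notin J$. Operations with
even support are stable.
\end{lem}
\begin{proof}
Call this fraction $\mu_j$. It is a lower bound, since
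$m_j(f,g)\le m_j(f,h)=\alpha_jf$ and $m_j(f,g)\le m_j(h,g)=\alpha_jg$.

Let $l/J'$ be any lower bound, with $J'\supseteq J$. For odd $j\notin J'$,
monotonicity of $m_j$ and $m_j(l,l)=\alpha_jl$ give $l/J'\le\mu_j$.
Applied to $\mu_i$ for $i\ne j$, this shows that all the $\mu_j$ are equal.
Their common value is therefore the greatest lower bound. Operations with
even support preserve it because they commute with $m_j$.
\end{proof}

\subsection{Fractions as maps}
We need a supply of unary maps closed under both composition and bounded
meets.

\begin{defn}
Let $K$ be a finite set of odd instances, and let $g\in R(1)$ have support
$\{0\}\cup K$. The pair $(g,K)$ \textbf{represents} a map
$u\colon M\to M$ if
\[
u(f/J)=(\rho g)f\big/(J\cup\rho K)
\]
for every fraction $f/J$ and every permutation $\rho$ of the odd instances
with $\rho K\cap J=\emptyset$. Let $\Omega$ be the set of maps that have a
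representative, ordered pointwise.
\end{defn}

For even $i$, transposing the instances $0$ and $i$ carries $u\in\Omega$
to a map $u_i$, represented in the same way with instance $i$ in place
of instance $0$.

\begin{lem}\label{lem-omega}
\begin{enumerate}
\item $\Omega$ contains $\id$ and $0$. It is closed under composition,
pointwise $T$-operations, and pointwise meets of pairs bounded in
$\Omega$.
\item Every $u\in\Omega$ is stable and fixes $0$. For different even
$i,i'$, the map $u_i$ commutes with instance $i'$, and with $v_{i'}$ for
every $v\in\Omega$.
\item If $u^1,\dots,u^n\in\Omega$ are nonzero and $i_1,\dots,i_n$ are
different even instances, then $u^1_{i_1}\cdots u^n_{i_n}\xi_0\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
If $(g,K)$ represents $u$, then so do $(\rho g,\rho K)$ and, for odd
$j\notin K$, the pair $(\alpha_jg,K\cup\{j\})$. So for finitely many maps
we may arrange the sets $K$ to be pairwise disjoint, or to be all equal.

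(1) The maps $\id$ and $0$ are represented with $K=\emptyset$. With
disjoint sets, $(gh,K\cup K')$ represents a composite. With equal sets,
$(t(\vec g),K)$ represents a pointwise operation. Suppose $u,v\le w$ are
represented by $g,h,l$ over the same $K$. Evaluation at $\xi_0$ gives
$g,h\le l$, and these inequalities survive copying and substitution. By
Lemma~\ref{lem-meet}, $(m_j(g,h),K\cup\{j\})$ represents $u\wedge v$.

(2) A representative is monotone, fixes $0$, and commutes with $m_j$ for
odd $j\notin K$. With Lemma~\ref{lem-meet}, this gives the first
statement. The second follows by choosing disjoint supports.

(3) With disjoint sets $K$, the numerator of this element is a composite
of nonzero operations with pairwise disjoint supports. Apply
Lemma~\ref{lem-cancel}.
\end{proof}

\subsection{A strict operation with a large diagonal}
Let $\Delta=\{e\in\Omega\mid e\le\id\}$. This is a monoid, and a product
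in it lies below each of its factors.

\begin{lem}\label{lem-strict}
Either (b) holds, or there are a non-nilpotent $e\in\Delta$ and a map
$\varphi\colon M^2\to M$, built from $\Omega$ and the operations of
instance $0$, such that
\[
\varphi(\xi,0)=0=\varphi(0,\xi),\qquad e\xi\le\varphi(\xi,\xi)
\qquad\text{for all }\xi\in M.
\]
\end{lem}
\begin{proof}
By Zorn's lemma, choose a submonoid $D\subseteq\Delta$ maximal among those
not containing $0$. Put
\[
\Gamma=\{u\in\Omega\mid u\ge d\text{ for some }d\in D\}.
\]
Then $\id\in\Gamma$ and $0\notin\Gamma$. If $\Gamma$ is rectangular in the
pointed $T$-algebra $\Omega$, Proposition~\ref{prop-rect} gives (b).

Otherwise, take $t(\vec a,\vec c),t(\vec b,\vec d)\in\Gamma$ with
$t(\vec a,\vec d)\notin\Gamma$. By monotonicity, neither $t(\vec a,\vec0)$
nor $t(\vec0,\vec d)$ is in $\Gamma$. By stability,
$t(\vec b,\vec0)\wedge t(\vec0,\vec c)=0$. Any two members of $\Gamma$
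have a common lower bound in $D$, so these two maps are not both in
$\Gamma$. Hence one of $t(\vec a\xi,\vec c\eta)$ and
$t(\vec b\xi,\vec d\eta)$ is a stable map $q(\xi,\eta)$ with
\[
u:=q(\id,\id)\in\Gamma,\qquad q(\id,0)\notin\Gamma,\qquad
q(0,\id)\notin\Gamma.
\]

Put $w=q(\id,0)$. We show that $fwf=0$ for some $f\in D$. Choose
$c\in D$ with $c\le u$. Since $w\le u$, the meet $v=w\wedge c$ exists and
lies in $\Delta$. It is not in $D$, because $w\notin\Gamma$.

Let $g\in\Omega$ satisfy $g\le v$. Then $cg\le ug=q(g,g)$ and
$cg\le g\le q(\id,0)$. The pairs $(g,g)$ and $(\id,0)$ are bounded by
$(\id,\id)$, so stability gives $cg\le q(g,0)=wg$. Therefore
\begin{equation}\label{eq-absorb}
vg=wg\wedge cg=cg\qquad\text{whenever }g\le v.
\end{equation}

By maximality of $D$, some product $d_0vd_1v\cdots vd_n$ with $d_i\in D$
and $n\ge1$ is zero. By \eqref{eq-absorb}, every $v$ but the last can be
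replaced by $c$. Hence $dvd=0$ for some $d\in D$.

Put $w'=dwd$, $c'=dcd$ and $u'=dud$. Then $w',c'\le u'$, and
$w'\wedge c'=dvd=0$ by stability of $d$. Since $c'\le\id$,
\[
c'w'c'\le w'c'\le w'u'\qquad\text{and}\qquad c'w'c'\le c'w'\le c'u'.
\]
So $c'w'c'\le(w'\wedge c')u'=0$. Any $f\in D$ below both $c'd$ and $dc'$
now satisfies $fwf=0$.

The same argument applies to $q(0,\id)$, and we may take one $f$ for both.
Put $\varphi(\xi,\eta)=fq(f\xi,f\eta)$ and $e=fcf$. The required relations
hold, and $e$ is not nilpotent because it lies in $D$.
\end{proof}

\subsection{The rectangular subset}

\begin{prop}\label{prop-meet}
In case (M), condition (b) holds.
\end{prop}
\begin{proof}
We may assume that $e$ and $\varphi$ are as in Lemma~\ref{lem-strict}.
For each positive even $i$, let $e_i$ and $\varphi_i$ be their copies on
instance $i$. By Lemma~\ref{lem-omega}(2), these commute with $T$ and with
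the copies on other instances. Let $\mathcal E$ be the monoid generated by
the $e_i$. By Lemma~\ref{lem-omega}(3),
\begin{equation}\label{eq-nonzero}
\varepsilon\xi_0\ne0\qquad\text{for every }\varepsilon\in\mathcal E.
\end{equation}
Call an element of $M$ \emph{large} if it lies above $\varepsilon\xi_0$
for some $\varepsilon\in\mathcal E$.

For a set $K$ of positive even instances, a \emph{$K$-term} is a composite
$r$ of the maps $\varphi_i,e_i$ with $i\in K$, in which every argument
occurs. It is monotone, and it vanishes as soon as one argument is $0$.
By induction on $r$, using $e_i\le\hat\varphi_i$, its diagonal $\hat r$
lies above a member of $\mathcal E$. Finitely many large elements lie
above a common $\varepsilon\xi_0$. Hence a $K$-term sends large arguments
to a large value.

Let $\Gamma$ consist of those $\xi\in M$ with the following property:
\begin{quote}
for every infinite $K$, there are a $K$-term $r$ and a tuple $\vec\xi$
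with first entry $\xi$ such that $r(\vec\xi)$ is large.
\end{quote}
Then $\xi_0\in\Gamma$, and $0\notin\Gamma$ by \eqref{eq-nonzero}. By
Proposition~\ref{prop-rect}, it suffices to show that $\Gamma$ is
rectangular.

Suppose that $\xi=t(\vec a,\vec c)$ and $\eta=t(\vec b,\vec d)$ lie in
$\Gamma$. Split a given infinite $K$ into two infinite sets $K',K''$ and
one further instance $k$. Choose a $K'$-term $r$ and a tuple
$\vec\xi=(\xi_1,\xi_2,\dots)$ witnessing the property for $\xi$. Choose a
$K''$-term $r'$ and a tuple $\vec\eta$ witnessing it for $\eta$. Put
\[
\psi(y,y')=e_k\varphi_k(e_ky,e_ky').
\]
Since $r$, $r'$ and $\psi$ commute pairwise,
\begin{equation}\label{eq-grid}
r\Big(r'\big(\psi(\xi_i,\eta_j)\big)_j\Big)_i
=\psi\big(\hat r'\,r(\vec\xi),\ \hat r\,r'(\vec\eta)\big).
\end{equation}
The right side is large.

From $e_k\le\id$ and $e_k\le\hat\varphi_k$ we get, componentwise,
\[
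\psi(\vec a,\vec b)\le\varphi_k(\hat\varphi_k\vec a,\hat\varphi_k\vec b),
\qquad
\psi(\vec c,\vec d)\le\hat\varphi_k\varphi_k(\vec c,\vec d).
\]
As $t$ is monotone and commutes with $\psi$ and $\varphi_k$, it follows
that
\begin{align*}
\psi(\xi,\eta)&=t\big(\psi(\vec a,\vec b),\psi(\vec c,\vec d)\big)\\
&\le t\big(\varphi_k(\hat\varphi_k\vec a,\hat\varphi_k\vec b),\
\hat\varphi_k\varphi_k(\vec c,\vec d)\big)\\
&=\varphi_k\Big(\varphi_k\big(t(\vec a,\vec c),t(\vec a,\vec d)\big),\
\varphi_k\big(t(\vec b,\vec c),t(\vec b,\vec d)\big)\Big).
\end{align*}
On the left of \eqref{eq-grid}, replace the entry $\psi(\xi_1,\eta_1)$ by
this last expression. The value can only increase, so it remains large.
It is now the value of a $K$-term with $t(\vec a,\vec d)$ among its
arguments. Thus $t(\vec a,\vec d)\in\Gamma$.
\end{proof}

\section{Proof of the theorem}
Assume (a). By Lemma~\ref{lem-cases}, either (b) holds or we are in case
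(S) or (M). Propositions~\ref{prop-sub} and~\ref{prop-meet} give (b) in
those two cases. Together with Proposition~\ref{prop-easy}, this proves
Theorem~\ref{thm-main}.\qed

\section*{Notes}
Passing to a maximal quotient and inverting unary operations follows
Durov's treatment of commutative monads~\cite{Dur}. In our setting
$\alpha$ need not commute with the operations of its own instance, which
is why each denominator uses a new one. That commuting subtractions yield
abelian groups is known; see Bourn and Janelidze~\cite{BJ}. Stable maps
were introduced by Berry~\cite{Ber}.

\chapter{Conclusions and future work}\label{chap-concl}

\section{Conclusions}
We have characterized the finitary effects for which the indexed monad of
instances does not collapse. They are those with a nontrivial
implementation as linear, angelic or demonic state. Each of them admits
allocation and masking, with comodels in the algebras of a base theory
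taking the place of comodels in $\Set$.

\section{Directions for further research}

\subsection{Faithful instances}
Theorem~\ref{thm-main} concerns consistency, and an implementation may
identify different operations of $T$. Some loss is unavoidable: two
instances of the list monad already force concatenation to be
commutative. Corollary~\ref{cor-hp} gives faithfulness for Hilbert--Post
complete theories. We have not characterized the general theories that
embed in all their tensor powers.

\subsection{The number of instances}
The proof uses infinitely many instances. We do not know whether there is
a fixed $n$ such that consistency of $T^{\otimes n}$ always implies
consistency of all tensor powers.

\subsection{Infinitary and enriched effects}
Finite arities are used both in the compactness arguments and in the
choice of maximal congruences. Extending the theorem to countable
theories, or to theories enriched in domains, will need a replacement for
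these steps.

\end{document}
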